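\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Sharp Nullstellensatz for excess intersections]{Sharp effective Nullstellensatz for excess intersections and vector bundles}
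\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cJ$ be the ideal sheaf of the zero scheme of an arbitrary section of a vector bundle $E$ of rank $r\le n$ on a projective scheme of pure dimension $n$ satisfying Serre's condition $(S_{r+1})$. We prove that $(\sqrt{\cJ})^{d}\subseteq\cJ$, where $d$ is the degree of $c_r(E)$, whenever $E$ is a successive extension of nef bundles twisted by ample line bundles. For sums of line bundles, this removes the dimension conditions from the sharp Nullstellensatz of Li, Meng, Su and Zhu, and replaces their Cohen-Macaulay hypothesis by the optimal Serre condition. We also show that the bound conjectured by Ein and Lazarsfeld remains true when global generation is weakened to nefness on the blow-up. The top Chern class bound does not extend to all ample bundles: we construct examples with rational singularities in which $c_n(E)=1$ and the exponent is arbitrarily large.
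\end{abstract}
\maketitle

\section{Introduction}

Every coherent ideal sheaf $\cJ$ on a Noetherian scheme contains a power of its radical. The effective Nullstellensatz asks for a bound on this power in terms of the degrees of the defining equations. For polynomial rings, single exponential bounds go back to Brownawell \cite{Br87}, and optimal ones to Koll\'ar \cite{Ko88}. Jelonek \cite{Je} treated subvarieties of affine and projective space. Ein and Lazarsfeld \cite{EL} considered an ample line bundle $L$ on a smooth complex projective variety $X$ of dimension $n$, with $\cJ\otimes L$ globally generated. They obtained the exponent $n\deg_LX$ and asked whether $\deg_LX$ is enough. Cutkosky, Ein and Lazarsfeld \cite{CEL} then showed that the exponent $n\deg_LX$ requires only a nefness condition on the blow-up of $\cJ$.

Our starting point is the recent work of Li, Meng, Su and Zhu \cite{LMSZ}, which answers the question of Ein and Lazarsfeld. Let $X$ be a projective Cohen-Macaulay scheme of pure dimension $n$, let $A,L_1,\dots,L_r$ be ample line bundles with $r\le n$, and let $s_i\in H^0(X,\cJ\otimes L_i)$. Put $B=V(\cJ)$. Their main result \cite[Theorem 1.2]{LMSZ} gives the exponent $(L_1\cdots L_r\cdot A^{n-r})$, provided that
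\begin{equation}\label{eq:dim}
\dim\bigl(V(s_1,\dots,s_j)\setminus B\bigr)\le n-j\qquad(1\le j\le r),
\end{equation}
and that $|V(s_1,\dots,s_r)|=|B|$ if $r<n$. When the $L_i$ are powers of one line bundle, they get around \eqref{eq:dim} by taking combinations or roots of the sections. For unrelated line bundles these devices are unavailable, and \eqref{eq:dim} can fail in every ordering, as it does for three sections of the form $bc,ac,ab$.

The exponent above is the degree of the top Chern class of $\bigoplus L_i$. This suggests the following question, in which no condition is placed on the section.

\begin{question}\label{q}
Let $\cJ$ define the zero scheme of a section of an ample vector bundle $E$ of rank $r\le n$ on $X$. Does $(\sqrt\cJ)^d\subseteq\cJ$ hold for $d=\int_Xc_r(E)c_1(A)^{n-r}$?
\end{question}

We show that the answer is positive for a large class of bundles, including all sums of ample line bundles, and negative in general. Call $E$ \emph{integrally ample} if it has a filtration by subbundles whose quotients are of the form $N_j\otimes L_j$, with $N_j$ a nef vector bundle and $L_j$ an ample line bundle. Every ample bundle would be of this form if the $L_j$ were allowed to be $\mathbb Q$-divisors.

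Let $C=\Spec\bigoplus_i\cJ^i/\cJ^{i+1}$ be the normal cone of $B$ in $X$. We write $[C]=\sum_im_i[C_i]$ for its cycle and $Z_i\subseteq B$ for the support of $C_i$. The $Z_i$ are the distinguished varieties of Fulton and MacPherson. If $B$ is the zero scheme of a section of $E$, then $C$ embeds in $E$, and $0_E^!$ denotes intersection with the zero section. Recall that $(S_m)$ means $\operatorname{depth}\cO_{X,y}\ge\min\{m,\dim\cO_{X,y}\}$ for all $y\in X$.

\begin{theorem}\label{thm:main}
Let $X$ be a projective scheme of pure dimension $n$ over a field $k$, let $0\le r\le n$, and assume that $X$ satisfies $(S_{r+1})$. Let $A$ be an ample line bundle and $E$ an integrally ample vector bundle of rank $r$. Let $\cJ$ be the ideal sheaf of the zero scheme of any section of $E$, and set $d=\int_Xc_r(E)c_1(A)^{n-r}$. Then
\[
(\sqrt\cJ)^d\subseteq\cJ .
\]
More precisely, let $d_i=m_i\deg\bigl(c_1(A)^{n-r}\cap0_E^![C_i]\bigr)$ be the contribution of $C_i$ to $d$. Then
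\[
\prod_i\cI_{Z_i}^{\,d_i}\subseteq\cJ,\qquad\sum_id_i=d.
\]
If $A$ and the $L_j$ are only nef, both inclusions hold at every closed point where their Seshadri constants are positive.
\end{theorem}

Products of prime powers also appear in \cite{Br98} and \cite{LMSZ}, where they depend on the choice of a sequence of cuts. Here the primes and the exponents are canonical. For split bundles we obtain the following statement.

\begin{corollary}\label{cor:split}
Let $X$, $r$ and $A$ be as in Theorem \ref{thm:main}. Let $\cJ$ be a coherent ideal sheaf, let $L_1,\dots,L_r$ be ample, and let $s_i\in H^0(X,\cJ\otimes L_i)$. If $V(s_1,\dots,s_r)\setminus V(\cJ)$ is closed in $X$, for instance empty or finite, then
\[
(\sqrt\cJ)^{(L_1\cdots L_r\cdot A^{n-r})}\subseteq\cJ .
\]
\end{corollary}

Under the hypotheses of \cite[Theorem 1.2]{LMSZ} this set is empty or finite. Thus their bound holds with no condition on the intermediate intersections. The exponent is optimal by \cite[Example 4.3]{LMSZ}, and Example \ref{ex:serre} shows that $(S_{r+1})$ cannot be replaced by $(S_r)$.

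The same method removes the factor $n$ from the bound of Cutkosky, Ein and Lazarsfeld. No global sections are involved.

\begin{theorem}\label{thm:nef}
Let $X$, $r$ and $A$ be as in Theorem \ref{thm:main}, and let $\cJ$ be a coherent ideal sheaf of analytic spread at most $r$ at every point of $V(\cJ)$; this is automatic for $r=n$. Let $\mu:Y\to X$ be the blow-up of $\cJ$, with exceptional divisor $D$. If $L$ is ample and $\mu^*L(-D)$ is nef, then
\[
(\sqrt\cJ)^{(L^r\cdot A^{n-r})}\subseteq\cJ .
\]
In particular, $(\sqrt\cJ)^{\deg_LX}\subseteq\cJ$ whenever $X$ is Cohen-Macaulay and $\mu^*L(-D)$ is nef.
\end{theorem}

This gives a bound for every ample vector bundle.

\begin{corollary}\label{cor:det}
Let $X$, $r$ and $A$ be as in Theorem \ref{thm:main}. Let $\cJ$ define the zero scheme of a section of a nef bundle $E$ of rank $r\geq1$ with ample determinant. Then $(\sqrt\cJ)^{e}\subseteq\cJ$ for $e=\int_Xc_1(E)^rc_1(A)^{n-r}$.
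\end{corollary}

One cannot replace $c_1(E)^r$ by $c_r(E)$ here, even for ample $E$ and even up to a constant factor.

\begin{theorem}\label{thm:counter}
Let $\rho\ge2$ and $n=\rho^2+\rho-1$. There exist a complex projective variety $X$ of dimension $n$ with rational singularities, an ample vector bundle $E$ of rank $n$ on $X$, and a section of $E$ whose ideal sheaf $\cJ$ satisfies
\[
\int_Xc_n(E)=1,\qquad(\sqrt\cJ)^{\rho-1}\not\subseteq\cJ .
\]
\end{theorem}

These varieties are normal and Cohen-Macaulay, so Question \ref{q} has a negative answer. We do not know the answer for arbitrary ample bundles on smooth varieties.

The proofs of Theorems \ref{thm:main} and \ref{thm:nef} separate the local algebra from the degree count. We attach to each cone an integer $\nu_x$, which counts the components through $x$ of a generic cycle in the sense of St\"uckrad and Vogel \cite{SV}. The link between such cycles and normal cones is due to van Gastel \cite{vG}. A version of the Koszul argument of \cite{LMSZ}, applied to generic local equations, shows that $\prod\cI_{Z_i}^{m_i\nu_x(C_i)}\subseteq\cJ$ at $x$. These equations need not extend to sections of the given bundles, so their degrees are not controlled. Instead we show that $\nu_x$ does not decrease under specialization, and we bound it by combining the positivity theorem of Fulton and Lazarsfeld \cite{FL} with a divisibility argument.

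Section \ref{sec:cones} develops the weight $\nu_x$. Section \ref{sec:proof} contains the local Nullstellensatz and the proof of Theorem \ref{thm:main}. Section \ref{sec:cor} proves Theorem \ref{thm:nef} and the corollaries, and discusses the Serre condition. Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\section{Cycles, generic cuts, and weights of cones}\label{sec:cones}

Schemes are of finite type over a field $k$, a variety is an integral scheme, and $x$ is a closed point of $X$. We follow \cite{Fu}; in particular, $\PP(E)$ is the bundle of lines in $E$. We freely adjoin indeterminates to $k$ without changing notation. Such an extension preserves varieties, closed points, multiplicities, intersection numbers and Serre's conditions. Inclusions of ideals descend along it by faithful flatness.

\subsection{Cycles and generic cuts}
For an effective cycle $\alpha=\sum a_W[W]$, possibly of mixed dimension, put
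\[
\cI(\alpha)=\prod_W\cI_W^{a_W},\qquad|\alpha|_x=\sum_{W\ni x}a_W .
\]
The multiplicity of $W$ at $x$ does not enter $|\alpha|_x$. For a regular function $y$, we set, following \cite[Section 2]{Ko99},
\[
[W]\pitchfork y=\begin{cases}[W]&\text{if }y|_W=0,\\ \dv(y|_W)&\text{otherwise,}\end{cases}
\]
and extend linearly. This operation on cycles commutes with proper push-forward, by \cite[Proposition 1.4]{Fu}.

Let $p:T\to X$ be a proper morphism from a variety. Let $\mathcal L_1,\dots,\mathcal L_l$ be line bundles on $T$, each with a finite list of generating sections. A \emph{generic section} of $\mathcal L_j$ is a linear combination of its generators whose coefficients are new indeterminates. For $\beta\in\mathbb N^l$, let $T_\beta$ be the common zero scheme of $\beta_j$ generic sections of $\mathcal L_j$, for $j=1,\dots,l$. We order multi-indices componentwise.

\begin{lemma}\label{lem:generic}
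\textup{(1)} The scheme $T_\beta$ is empty, or is a variety of codimension $|\beta|$ whose generic point lies over the generic point of the $k$-variety $T$. It represents $\prod_jc_1(\mathcal L_j)^{\beta_j}\cap[T]$. Hence
\[
p_*[T_\beta]=q_\beta[W_\beta],\qquad W_\beta=p(T_\beta),
\]
where $q_\beta$ is the degree of $T_\beta\to W_\beta$ if $T_\beta$ is nonempty and this map is generically finite, and $q_\beta=0$ otherwise.

\textup{(2)} If $q_\beta\ne0$ and $\beta'\le\beta$, then $q_\beta$ divides $q_{\beta'}$.

\textup{(3)} If $D$ is an effective Cartier divisor on $T$ defined over $k$, and $[D]=\sum n_a[D_a]$, then $[D|_{T_\beta}]=\sum n_a[(D_a)_\beta]$ as cycles.
\end{lemma}

\begin{proof}
Let $\AAA^N$ be the space of coefficients. The universal zero scheme $\mathcal U\subseteq T\times\AAA^N$ is a vector bundle of rank $N-|\beta|$ over $T$, and $T_\beta$ is the generic fibre of $\mathcal U\to\AAA^N$. This proves (1), since each successive cut is then an effective Cartier divisor in the preceding one. For (3), take the flat pull-back of $[D]$ to $\mathcal U$ and restrict to the generic fibre.

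For (2), let $\Lambda$ and $\kappa$ be the function fields of $T$ and $p(T)$. In each of the $|\beta|$ equations, solve for the coefficient of one nonzero generator. This expresses $|\beta|$ of the coefficients as elements $b_1,\dots,b_{|\beta|}$ of $\Lambda[u]$, where $u$ denotes the other coefficients. The function field of $T_\beta$ is $\Lambda(u)$, and
\begin{equation}\label{eq:q}
q_\beta=\bigl[\Lambda(u):\kappa(u,b_1,\dots,b_{|\beta|})\bigr].
\end{equation}
If $q_{\beta'}\ne0$, it is given by the same formula with some $b_i$ omitted, because unused indeterminates do not change the degree. Now use multiplicativity of degrees in a tower.
\end{proof}

\subsection{The weight of a cone}
A \emph{cone} over $X$ is a scheme $C=\Spec\mathcal S$, where $\mathcal S$ is a graded $\cO_X$-algebra generated by a coherent sheaf $\mathcal S_1$. Its support is $Z=\Spec\mathcal S_0\subseteq X$. Write $p:\PP(C)=\Proj\mathcal S\to X$. Near $x$, generators of $\mathcal S_1$ generate $\cO(1)$, and so define generic cuts $\PP(C)_h$ for $h\ge0$.

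\begin{definition}
For an integral cone $C$, put $v(C)=[Z]$ if $C=Z$, and otherwise put $v(C)=\sum_{h\ge0}p_*[\PP(C)_h]$. The \emph{weight} of $C$ at $x$ is
\[
\nu_x(C)=|v(C)|_x .
\]
We extend $\nu_x$ linearly to cycles of cones.
\end{definition}

\begin{lemma}\label{lem:weight}
The numbers $|p_*[\PP(C)_h]|_x$ do not depend on the generators. Suppose that $x\in Z$. Let $\delta$ be the degree of the generic fibre of $\PP(C)\to Z$, with $\delta=1$ if $C=Z$, and let $\tau=\dim C_x-(\dim C-\dim Z)$. Then
\[
\delta+\tau\le\nu_x(C)\le\delta(1+\tau),
\]
and $\nu_x(C)=\delta+\tau$ in characteristic zero.
\end{lemma}

\begin{proof}
We may assume $C\ne Z$. If the universal zero scheme $\mathcal U$ is generically finite over its image in $X\times\AAA^N$, and this image contains $x\times\AAA^N$, then $|p_*[\PP(C)_h]|_x$ is the degree of $\mathcal U$ over the image. Otherwise it is zero. Suppose that we append a generator $e'=\sum a_ie_i$, with $a_i\in\cO_X$, to the generators $e_i$. A generic section becomes $\sum(u_i+a_iu')e_i$. After an automorphism of the coefficient space over $X$, this replaces $\mathcal U$ by $\mathcal U\times\AAA^h$, so the number is unchanged. Any two lists can be compared with their union.

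Let $f$ be the dimension of the generic fibre of $\PP(C)\to Z$. Over the generic point of $Z$, the scheme $\mathcal U$ is the family of sections of this fibre by $h$ hyperplanes. Hence $q_h=0$ for $h<f$, and $q_f=\delta$. Moreover, $x\in W_h$ exactly when $h\le\dim\PP(C)_x=f+\tau$. By \eqref{eq:q},
\[
\nu_x(C)=q_f+\dots+q_{f+\tau},
\]
where each term is positive and divides the preceding one. In characteristic zero, $b_{f+1}$ is a generic linear combination of generators of the finite separable extension $\Lambda(u)/\kappa(u,b_1,\dots,b_f)$. It is therefore a primitive element, and $q_h=1$ for $f<h\le f+\tau$.
\end{proof}

\subsection{Specialization}
Let $C$ be an integral closed subcone of a vector bundle $E$, and let $E'\subseteq E$ be a subbundle. On $X\times\AAA^1$, with coordinate $t$ on $\AAA^1$, consider the vector bundle
\[
\mathcal E=\{(e,e'')\in E\oplus E/E':\ e\bmod E'=te''\}.
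\]
The first projection identifies it with $E$ where $t\ne0$, and its restriction to $t=0$ is $E'\oplus E/E'$. Let $\mathcal C\subseteq\mathcal E$ be the closure of $C\times\mathbb G_m$, and put $\operatorname{sp}_{E'}C=[\mathcal C_0]$.

The action $(t,e,e'')\mapsto(\lambda^{-1}t,e,\lambda e'')$ preserves $\mathcal C$. So the components of $\mathcal C_0$ are stable under separate scalings of $E'$ and $E/E'$. They are also stable under any split torus that acts linearly on $E$ over $X$ and preserves $E'$ and $C$.

If $X$ is projective and $\dim C=\rk E$, put $\gamma_E(C)=\deg0_E^![C]$. Conservation of number \cite[Section 10.2]{Fu} gives
\begin{equation}\label{eq:conserve}
\gamma_E(C)=\gamma_{E'\oplus E/E'}(\operatorname{sp}_{E'}C).
\end{equation}

\begin{lemma}\label{lem:sp}
One has $\nu_x(C)\le\nu_x(\operatorname{sp}_{E'}C)$.
\end{lemma}

\begin{proof}
This is clear if $C$ lies in the zero section. Otherwise we may assume that $X$ is affine. Write $[\mathcal C_0]=\sum n_a[C_a]$, and write $p_*[\PP(\mathcal C)_h]=q_h[\mathcal W_h]$ on $X\times\AAA^1$. Apply Lemma \ref{lem:generic}(3) to the divisor $t=0$ and push forward. This gives
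\begin{equation}\label{eq:sp}
q_h\dv(t|_{\mathcal W_h})=\sum_an_a\,p_*[\PP(C_a)_h].
\end{equation}
Suppose that $|p_*[\PP(C)_h]|_x>0$. The cones $\mathcal C$ and $C$ are isomorphic over $X_{k(t)}$. By Lemma \ref{lem:weight}, this number therefore equals $q_h$, and $\mathcal W_h$ contains the generic point of $x\times\AAA^1$. Then $\mathcal W_h$ contains $(x,0)$, so some component of $\dv(t|_{\mathcal W_h})$ passes through $x$. Now \eqref{eq:sp} yields
\[
|p_*[\PP(C)_h]|_x\le\sum_an_a\,|p_*[\PP(C_a)_h]|_x .
\]
Summing over $h$ proves the lemma.
\end{proof}

Next let $E=\bigoplus_{j=1}^lE_j$, and suppose that $C$ is stable under the scaling of each summand. Let $S$ be the set of $j$ for which the image of $C$ in $E_j$ is not contained in the zero section. Then $C$ is the multicone over a subvariety $T$ of the fibre product of the $\PP(E_j)$, $j\in S$, over $X$. The total space $\widetilde C$ of $\bigoplus_{j\in S}\cO_{\PP(E_j)}(-1)|_T$ maps properly and birationally onto $C$. Local generators of the $E_j^\vee$ define generic cuts $T_\beta$ for $\beta\in\mathbb N^S$.

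\begin{lemma}\label{lem:multi}
In this situation, $\nu_x(C)\le\sum_{\beta\in\mathbb N^S}|p_*[T_\beta]|_x$.
\end{lemma}

\begin{proof}
We may discard the summands with $j\notin S$. Choose $\rk E_j$ generic linear forms $y_{j1},y_{j2},\dots$ on each $E_j$. After shrinking $X$ around $x$, they are fibre coordinates on $E$. Let $\alpha$ be obtained from $[C]$ by applying all the operations $\pitchfork y_{ja}$ in lexicographic order. It is a cycle on the zero section $X$.

Let $y$ be one of these coordinates, and specialize an integral cone $C'$ along the subbundle $y=0$. If $y|_{C'}=0$, the cone is unchanged. Otherwise the total space of the degeneration is defined in $C'\times\AAA^2$ by $y=te''$, and the specialization is $\dv(y|_{C'})\times\AAA^1$. Specializing $C$ along all the coordinate hyperplanes in turn therefore gives a cycle
\[
\sum a_{W,I}[W\times\AAA^I]\qquad\text{with}\qquad\sum a_{W,I}[W]=\alpha,
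\]
where the $\AAA^I$ are coordinate subspaces. By Lemma \ref{lem:weight}, $\nu_x(W\times\AAA^I)$ is $1$ if $x\in W$, and it is $0$ otherwise. Hence Lemma \ref{lem:sp} gives $\nu_x(C)\le|\alpha|_x$.

We compute $\alpha$ on $\widetilde C$. There $y_{ja}$ is the product of the tautological section $e_j$ of $\cO_{\PP(E_j)}(-1)$ and a generic section of $\cO_{\PP(E_j)}(1)$. So each cut in the $j$th group produces two parts. The part $e_j=0$ is unchanged by the rest of the group. The other part lies over one more generic cut of $T$, and it is empty at the end of the group. After all groups we are left with $\sum_\beta[T_\beta]$ on the zero section of $\widetilde C$. Thus $\alpha=\sum_\beta p_*[T_\beta]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A local Nullstellensatz}
The next lemma is the algebraic content of \cite[Section 3]{LMSZ}, which builds on \cite{Ko88}. We give a proof without dualizing sheaves, in order to see how much depth is used.

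\begin{lemma}\label{lem:koszul}
Let $X$ be pure-dimensional, assume that $R=\cO_{X,x}$ satisfies $(S_{r+1})$, and let $g_1,\dots,g_r\in R$. For $0\le j\le r$, let $\Gamma_j$ and $v_j$ be effective cycles of codimension $j$ on $\Spec R$ without common components. Assume that $g_{j+1}$ vanishes on no component of $\Gamma_j$ for $j<r$, and that
\[
\Gamma_0+v_0=[\Spec R],\qquad\Gamma_j\pitchfork g_{j+1}=\Gamma_{j+1}+v_{j+1},\qquad\Gamma_r=0 .
\]
Then $\cI(v_0+\dots+v_r)\subseteq(g_1,\dots,g_r)$.
\end{lemma}

\begin{proof}
Choose $a_j\in\cI(v_j)$. Let $K_j$ be the Koszul complex of $g_1,\dots,g_j$, in degrees $-j,\dots,0$. We construct quotients $M_j$ of $R$ and morphisms $\varphi_j:M_j\to K_j$ in the derived category $D(R)$ with two properties:
\begin{enumerate}
\item all associated primes of $M_j$ have height $j$, and the cycle of $M_j$ is $\Gamma_j+v_j$;
\item $H^0(\varphi_j)$ sends $1$ to $a_0\cdots a_{j-1}\in R/(g_1,\dots,g_j)$.
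\end{enumerate}
Start with $M_0=R$ and the identity map.

Given $M_j$, let $U_j\subseteq M_j$ be the submodule of elements supported on $v_j$, and put $M_j'=M_j/U_j$. The associated primes of $U_j$ and of $M_j'$ are the generic points of $v_j$ and of $\Gamma_j$, respectively. The element $a_j$ kills $U_j$ at each of its associated primes, since the length there is the coefficient in $v_j$. Hence $a_jU_j=0$, and multiplication by $a_j$ defines a map $M_j'\to M_j$.

Let $j<r$. Compose this map with $\varphi_j$ and tensor with the Koszul complex of $g_{j+1}$. Since $g_{j+1}$ is regular on $M_j'$, we obtain a morphism
\[
\psi:M_j'/g_{j+1}M_j'\longrightarrow K_{j+1},\qquad H^0(\psi)(1)=a_0\cdots a_j .
\]
Let $N$ be the largest submodule of the source supported in codimension at least $j+2$, and let $M_{j+1}$ be the quotient by $N$. It satisfies (1) by \cite[Lemma 1.7.2]{Fu}. By $(S_{r+1})$, the ring $R$ has depth at least $j+2$ at each point of the support of $N$. Thus $\operatorname{Ext}^i_R(N,R)=0$ for $i\le j+1$. Since $K_{j+1}$ consists of free modules in degrees $-j-1,\dots,0$, it follows that $\Hom_{D(R)}(N,K_{j+1})=0$. Therefore $\psi$ factors through a morphism $\varphi_{j+1}:M_{j+1}\to K_{j+1}$, which satisfies (2).

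Finally, $\Gamma_r=0$ gives $M_r=U_r$, so $a_rM_r=0$. By (2), $a_0\cdots a_r\in(g_1,\dots,g_r)$.
\end{proof}

Let $X$ have pure dimension $n$, and let $\mu:Y\to X$ be the blow-up of $\cJ$, with exceptional divisor $D=\PP(C)$. The normal cone $C$ has pure dimension $n$. Its components with $C_i=Z_i$ are the components of $X$ contained in $B$, and they have the same multiplicities in $C$ as in $X$. Thus
\begin{equation}\label{eq:blowup}
[X]=\mu_*[Y]+\sum_{C_i=Z_i}m_i[Z_i],\qquad D\cdot[Y]=[D]=\sum_{C_i\ne Z_i}m_i[\PP(C_i)].
\end{equation}
The analytic spread of $\cJ$ at $x\in B$ is $\dim C_x$.

\begin{theorem}\label{thm:local}
Let $X$ be pure-dimensional and $x\in B$. If $\dim C_x\le r$ and $\cO_{X,x}$ satisfies $(S_{r+1})$, then
\[
\prod_i\cI_{Z_i,x}^{\,m_i\nu_x(C_i)}\subseteq\cJ_x .
\]
\end{theorem}

\begin{proof}
We may assume that $X$ is affine. Let $g_1,\dots,g_r$ be generic combinations of generators of $\cJ$. On $Y$, each $g_j$ is the product of the canonical section of $\cO(D)$ and a generic section of $\cO(-D)$. Write $[Y]=\sum n_a[Y_a]$, and put
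\[
\Gamma_j=\sum_an_a\,\mu_*[(Y_a)_j],\qquad v_0=\sum_{C_i=Z_i}m_i[Z_i],\qquad v_{j+1}=\sum_{C_i\ne Z_i}m_i\,\mu_*[\PP(C_i)_j].
\]
By Lemma \ref{lem:generic}(1), no component of $\Gamma_j$ lies in $B$ or in $V(g_{j+1})$, whereas $v_j$ is supported on $B$. By \eqref{eq:blowup} and Lemma \ref{lem:generic}(3), we have $\Gamma_0+v_0=[X]$ and $\Gamma_j\pitchfork g_{j+1}=\Gamma_{j+1}+v_{j+1}$.

Since $\dim\mu^{-1}(x)<r$, any $r$ generic sections of $\cO(-D)$ have no common zero on $\mu^{-1}(x)$. Hence, near $x$, we have $\Gamma_r=0$ and $\sum_{j\le r}v_j=\sum_im_iv(C_i)$. Lemma \ref{lem:koszul} gives $\prod_i\cI(v(C_i))_x^{m_i}\subseteq\cJ_x$. Every component of $v(C_i)$ lies in $Z_i$, so $\cI_{Z_i,x}^{\nu_x(C_i)}\subseteq\cI(v(C_i))_x$.
\end{proof}

In characteristic zero, Lemma \ref{lem:weight} identifies the exponents in Theorem \ref{thm:local} as $m_i(\delta_i+\tau_i)$.

\subsection{Weights and Chern numbers}
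From now on $X$ is projective. We use the following form of the theorem of Fulton and Lazarsfeld \cite{FL}: if $Q_1,\dots,Q_l$ are nef vector bundles on a projective variety $T$, then
\begin{equation}\label{eq:FL}
\int_T\prod_jc_{\beta_j}(Q_j)\ge0\qquad(|\beta|=\dim T).
\end{equation}
This holds in every characteristic. Indeed, we may take $k$ algebraically closed and $1\le\beta_j\le\rk Q_j$. The integral is the intersection number of the zero section with the product of the cones of non-injective maps in $\bigoplus_j\Hom(\cO^{\rk Q_j-\beta_j+1},Q_j)$. It is positive for ample $Q_j$, by \cite[Theorem 12.1]{Fu}. For nef $Q_j$, twist by an $m$th root of an ample line bundle on a finite cover \cite{BG}, and let $m\to\infty$.

Let $\widetilde X\to X$ be the blow-up of $x$, with exceptional divisor $F$. We call a line bundle $H$ \emph{positive at $x$} if $H$ is nef and $H-\varepsilon F$ is nef on $\widetilde X$ for small $\varepsilon>0$. This is the positivity of the Seshadri constant in Theorem \ref{thm:main}. Ample line bundles are positive at every point. We omit pull-backs from the notation.

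\begin{lemma}\label{lem:positive}
In the setting of Lemma \ref{lem:generic}, let $T$ be projective and put $\zeta_j=c_1(\mathcal L_j)$. Let $Q_j$ be nef bundles on $T$ such that
\[
c:=\prod_jc_{\beta_j}(Q_j)=\zeta^\beta+\sum_{\beta'<\beta}\zeta^{\beta'}\theta_{\beta'},
\]
where $\theta_{\beta'}$ is an integral polynomial, homogeneous of degree $|\beta-\beta'|$, in Chern classes of bundles on $X$. Let $e=\dim T-|\beta|\ge0$, and let $H_1,\dots,H_e$ be line bundles on $X$ that are positive at $x$. Then
\[
\int_Tc\cdot H_1\cdots H_e\ \ge\ |p_*[T_\beta]|_x .
\]
\end{lemma}

\begin{proof}
Denote the integral by $I$. It is nonnegative by \eqref{eq:FL}, so we may assume that $q_\beta>0$ and $x\in W_\beta$. With $\theta_\beta=1$, the projection formula gives
\[
I=\sum_{\beta'\le\beta}q_{\beta'}\int_{W_{\beta'}}\theta_{\beta'}H_1\cdots H_e .
\]
By Lemma \ref{lem:generic}(2), $I$ is divisible by $q_\beta$. It therefore suffices to show that $I>0$.

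If $e=0$, then $W_\beta=\{x\}$, and so $p(T)=\{x\}$ by Lemma \ref{lem:generic}(1). The $\theta_{\beta'}$ with $\beta'<\beta$ vanish on $T$, and $I=\deg[T_\beta]>0$.

If $e>0$, let $\widetilde T$ be the blow-up of $T$ along $p^{-1}(x)$. It maps to $\widetilde X$. Bundles from $X$ are trivial on $F$, so for small rational $\varepsilon>0$, \eqref{eq:FL} gives
\[
0\le\int_{\widetilde T}c\cdot\prod_{i=1}^e(H_i-\varepsilon F)=I+\varepsilon^e\int_{\widetilde T}\zeta^\beta(-F)^e .
\]
By Lemma \ref{lem:generic}(1), the cut $\widetilde T_\beta$ is birational to $T_\beta$. It therefore maps with degree $q_\beta$ onto the blow-up of $W_\beta$ at $x$. By \cite[Section 4.3]{Fu}, the last integral is $-q_\beta[\kappa(x):k]\operatorname{mult}_xW_\beta$, which is negative. Hence $I>0$.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $E$ have a filtration by subbundles with quotients $N_j\otimes L_j$, where the $N_j$ are nef and the line bundles $L_j$ are positive at $x$. Then every integral cone $C\subseteq E$ with $\dim C=\rk E$ satisfies $\nu_x(C)\le\gamma_E(C)$.
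\end{proposition}

\begin{proof}
Let $0=E^0\subset\dots\subset E^l=E$ be the filtration. Specialize first along $E^{l-1}$, then along the subbundle $E^{l-2}\oplus E^l/E^{l-1}$ of $E^{l-1}\oplus E^l/E^{l-1}$, and so on. By \eqref{eq:conserve} and Lemma \ref{lem:sp}, we may assume that $E=\bigoplus_jN_j\otimes L_j$ and that $C$ is stable under the scaling of each summand.

Take $S$, $T$ and $\widetilde C$ as in Lemma \ref{lem:multi}, and identify $\PP(N_j\otimes L_j)$ with $\PP(N_j)$. On $T$, put $Q_j=N_j/\cO_{\PP(N_j)}(-1)$ for $j\in S$, and $Q_j=N_j$ otherwise. These bundles are nef, and their ranks $\rho_j$ add up to $\dim T$. The quotient of $p^*E$ by the subbundle $\widetilde C$ is $\bigoplus_jQ_j\otimes L_j$. Therefore
\begin{equation}\label{eq:expand}
\gamma_E(C)=\int_T\prod_jc_{\rho_j}(Q_j\otimes L_j)=\sum_{0\le\beta_j\le\rho_j}\int_T\prod_jc_{\beta_j}(Q_j)\,L_j^{\rho_j-\beta_j}.
\end{equation}
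Every term is nonnegative by \eqref{eq:FL}.

Choose a line bundle $H$ such that every $N_j^\vee\otimes H$ is globally generated. For $j\in S$, its sections generate $\mathcal L_j=\cO_{\PP(N_j)}(1)\otimes H$. Near $x$ they define the cuts $T_\beta$ of Lemma \ref{lem:multi}. Since $c(Q_j)=c(N_j)(1-\zeta_j+c_1(H))^{-1}$, Lemma \ref{lem:positive} applies to each term of \eqref{eq:expand} with $\beta\in\mathbb N^S$. That term is thus at least $|p_*[T_\beta]|_x$. If $\beta_j>\rho_j$ for some $j\in S$, then $T_\beta$ misses the fibre over $x$. Hence
\[
\gamma_E(C)\ge\sum_{\beta\in\mathbb N^S}|p_*[T_\beta]|_x\ge\nu_x(C)
\]
by Lemma \ref{lem:multi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $0_E^![C]=c_r(E)\cap[X]$ by \cite[Proposition 14.1]{Fu}, so $\sum d_i=d$. Let $x\in B$ be a closed point at which $A$ and the $L_j$ are positive. Regard $C_i$ as a cone in the bundle $\widehat E=E\oplus A^{\oplus(n-r)}$ of rank $n$. Proposition \ref{prop:cone} gives
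\[
d_i=m_i\gamma_{\widehat E}(C_i)\ge m_i\nu_x(C_i).
\]
Since $C\subseteq E$, we have $\dim C_x\le r$. Theorem \ref{thm:local} now gives $\prod_i\cI_{Z_i}^{d_i}\subseteq\cJ$ at $x$. Outside $B$ there is nothing to prove. The first assertion follows because $\sqrt\cJ\subseteq\cI_{Z_i}$ for all $i$.
\end{proof}

\begin{remark}
The product formula in \cite[Theorem 1.2]{LMSZ} also holds under $(S_{r+1})$. Under \eqref{eq:dim}, the given sections define cycles $\Gamma_j$ and $v_j$ on $X$, with $v_j$ the part supported on $B$. Lemma \ref{lem:koszul} applies to them at each point of $B$, and the degree count is unchanged.
\end{remark}

\section{Corollaries and numerical bounds}\label{sec:cor}

We now prove the remaining positive results, and then show that the Serre condition cannot be weakened.

\begin{proof}[Proof of Corollary \ref{cor:split}]
Let $\cJ'\subseteq\cJ$ be generated by $s_1,\dots,s_r$. By hypothesis, $\sqrt{\cJ'}=\sqrt\cJ$ on an open neighbourhood of $V(\cJ)$. Apply Theorem \ref{thm:main} to $\cJ'$ and $E=\bigoplus L_i$.
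\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Put $M=\mu^*L(-D)$. We use the telescoping sum of \cite[Section 3]{EL}. Since $\int_YM^rA^{n-r}\ge0$ and $L^r-M^r=D\sum_{h<r}M^hL^{r-1-h}$, equation \eqref{eq:blowup} gives
\begin{equation}\label{eq:tel}
\int_XL^rA^{n-r}\ge\sum_{C_i=Z_i}m_i\int_{Z_i}L^rA^{n-r}+\sum_{C_i\ne Z_i}m_i\sum_{h=0}^{r-1}\int_{\PP(C_i)}M^hL^{r-1-h}A^{n-r}.
\end{equation}
Fix $x\in B$. In the first sum, each integral is at least $1\ge\nu_x(C_i)$.

For the second sum, choose $H$ with $\cJ\otimes H$ globally generated. Apply Lemma \ref{lem:positive} to $T=\PP(C_i)$, $\mathcal L=\mu^*H(-D)$ and $Q=M^{\oplus h}$, noting that $c_h(Q)=(\zeta+L-H)^h$. The integral indexed by $h$ is thus at least $|p_*[\PP(C_i)_h]|_x$. The cuts with $h\ge r$ miss the fibre over $x$. Hence $\int_XL^rA^{n-r}\ge\sum_im_i\nu_x(C_i)$, and Theorem \ref{thm:local} completes the proof.
\end{proof}

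\begin{proof}[Proof of Corollary \ref{cor:det}]
The section makes $\cO(D)$ a subbundle of $\mu^*E$. The quotient is nef, and so is its determinant $\mu^*(\det E)(-D)$. Apply Theorem \ref{thm:nef} with $L=\det E$.
\end{proof}

\begin{remark}
Let $X$ be Cohen-Macaulay, let $L$ be ample, and suppose that $\sigma\mu^*L-D$ is nef for a real number $\sigma\ge3/2$. Then the exponent $\lfloor\sigma^n\deg_LX\rfloor$ is valid. To see this, take $r=n$ in \eqref{eq:tel}, replace $L$ by $\sigma L$, and keep only the terms with $h=n-1-z_i$, where $z_i=\dim Z_i$. This gives $\sigma^n\deg_LX\ge\sum m_i\delta_i\sigma^{z_i}$. Since $1+\tau_i\le\max\{1,z_i\}\le\sigma^{z_i}$, Lemma \ref{lem:weight} and Theorem \ref{thm:local} apply. For smooth $X$, the exponent obtained in \cite[Section 2]{CEL} is $n\sigma^n\deg_LX$.
\end{remark}

The case $r=1$ of the next example is similar to \cite[Example 4.4]{LMSZ}.

\begin{example}\label{ex:serre}
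Let $r\ge1$, $P_0=k[y_1,\dots,y_r]$ and $P=P_0[w]$. Put
\[
g=\sum_{i=1}^ry_i^iw^{2r-i},\qquad R=P_0\oplus P_0g\oplus w^{2r}P\subseteq P .
\]
Since $g^2\in w^{2r}P$, this is a graded subring, and $P$ is finite over it. Let $X=\Proj R[t]$ with $\deg t=1$. The map $\PP^{r+1}\to X$ is finite, and it is an isomorphism where $w\ne0$. The sheaf $L=\cO_X(1)$ is invertible there, and elsewhere it is locally generated by $t$ or some $y_i$. It pulls back to $\cO(1)$, so it is ample and $\deg_LX=1$.

As a $P_0$-module,
\[
P/R\cong P_0^{r-1}\oplus\bigl(P_0^r/P_0\cdot(y_1,y_2^2,\dots,y_r^r)\bigr).
\]
This module has projective dimension one and is locally free away from $y=0$. A prime of height $h$ in the support of $P[t]/R[t]$ lies on $w=0$, and corresponds to a prime of height $h-1$ in $P_0[t]$. The depth of $P[t]/R[t]$ there is $h-1$, unless the prime contains all the $y_i$, in which case it is $h-2\ge r-1$. By the depth lemma, $R[t]$ satisfies $(S_r)$, and hence so does $X$.

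Let $\cJ$ be defined by the section $(y_1,\dots,y_r)$ of $L^{\oplus r}$, and take $A=L$, so that $d=1$. On the chart $t\neq0$, which is $\Spec R$, we have $g\in\sqrt\cJ$ because $g\in(y_1,\dots,y_r)P$. The direct sum decomposition of $R$ shows that $g\notin\cJ$. Thus Theorem \ref{thm:main} fails under $(S_r)$, for every $r\ge1$.
\end{example}

\section{Ample bundles with top Chern number one}\label{sec:counter}

We work over $\mathbb C$. The construction uses Atiyah's bundles of degree one on an elliptic curve $\Sigma$ \cite{At}. We recall that tensor products of semistable bundles on $\Sigma$ are semistable, and that semistable bundles of positive degree are ample \cite{Ha}. The following fact is standard.

\begin{lemma}\label{lem:atiyah}
If $F$ is stable of degree one on $\Sigma$, there is an extension $0\to\cO\to\widetilde F\to F\to0$ with $\widetilde F$ stable.
\end{lemma}

\begin{proof}
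Since $\operatorname{Ext}^1(F,\cO)\cong H^0(F)^\vee\ne0$, there is a nonsplit extension. Suppose that $U\subset\widetilde F$ has smaller rank and positive degree. Its image in $F$ has positive degree, so it equals $F$. Comparing ranks, we see that $U\to F$ is an isomorphism. This splits the extension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Start with a line bundle $F_1$ of degree one and put $F_{j+1}=\widetilde F_j$. The bundle
\[
G=\mathcal Hom(F_{\rho+1},F_\rho)
\]
is semistable of rank $N=\rho(\rho+1)$ and degree one, hence stable. The surjection $F_{\rho+1}\to F_\rho$ is a nowhere vanishing section $\phi_0$ of $G$. Take $\widetilde G$ as in Lemma \ref{lem:atiyah}, and let $P=\PP(\widetilde G)$. This is a smooth variety of dimension $N+1$.

The bundle $G(1)$ on $P$ is ample. Indeed, $G\otimes\widetilde G^\vee$ is semistable of degree $(N+1)-N=1$, hence ample. The tautological line bundle of $G(1)$ is the restriction of that of $G\otimes\widetilde G^\vee$ under the Segre embedding
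\[
\PP(G^\vee)\times_\Sigma\PP(\widetilde G)\hookrightarrow\PP(G^\vee\otimes\widetilde G).
\]

The composite $\cO(-1)\to\widetilde G\to G$ is a section of $G(1)$, that is, a map $\phi:F_{\rho+1}\to F_\rho(1)$ on $P$. Let $X\subseteq P$ be defined by the maximal minors of $\phi$. Locally over $\Sigma$, it is a product whose fibre is the projective closure of the variety of $\rho\times(\rho+1)$ matrices of rank less than $\rho$. Thus $X$ is a variety of codimension two in $P$, with rational singularities \cite[Section 6.1]{We}. Its dimension is $N-1=n$. The bundle
\[
E=(G/\cO\phi_0)(1)
\]
has rank $n$, and it is ample as a quotient of $G(1)$. Let $s$ be the image of $\phi$ in $E$, and let $\cJ$ be the ideal sheaf of $s|_X$.

Let $G_2\subset\widetilde G$ be the preimage of $\cO\phi_0$. It has rank two and degree zero. The zero scheme of $s$ on $P$ is the ruled surface $S=\PP(G_2)$, which has the expected codimension $n$. On $S$ we have $\phi=z\phi_0$, where $z\in H^0(S,\cO(1))$ cuts out the section $\PP(\cO)\subset S$. Since $\phi_0$ has rank $\rho$ everywhere, the maximal minors of $\phi|_S$ generate the ideal of $z^\rho$. So $V(\cJ)=X\cap S$ is the divisor $z^\rho=0$ on the smooth surface $S$. It follows that $(\sqrt\cJ)^{\rho-1}\not\subseteq\cJ$.

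It remains to compute the Chern number. Since $c_n(E)\cap[P]=[S]$, the Thom--Porteous formula \cite[Theorem 14.4]{Fu} for $\phi^\vee$ gives
\[
\int_Xc_n(E)=[S]\cdot[X]=\int_Sc_2\bigl(F_{\rho+1}^\vee-F_\rho^\vee(-1)\bigr).
\]
On $S$, let $h=c_1(\cO(1))$ and let $f$ be the class of a fibre. Numerically, $h^2=f^2=0$ and $hf=1$. Therefore
\[
\frac{c(F_{\rho+1}^\vee)}{c(F_\rho^\vee(-1))}=\frac{1-f}{(1-h-f)(1-h)^{\rho-1}}=(1+h+hf)\bigl(1+(\rho-1)h\bigr).
\]
The part of degree two is $hf$, so $\int_Xc_n(E)=1$.
\end{proof}

\begin{remark}
For any ample $E$ on a complex variety with rational singularities, the method of \cite{EL} gives the exponent $nd$. Indeed, $m_i\le d$ by \cite[Theorem 12.1]{Fu}. Hence $(\sqrt\cJ)^d$ lies in the integral closure of $\cJ$, and the Brian\c con--Skoda theorem \cite{LT} applies. Theorem \ref{thm:counter} shows that for general ample bundles the factor $n$ cannot be replaced by one that is $o(\sqrt n)$.
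\end{remark}

\end{document}
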